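\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ax}{\tilde{a}}
\newcommand{\gl}{\tilde{g}}
\newcommand{\sq}{\tilde{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GeV}{\mathrm{GeV}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\artanh}{artanh}

\title{Thermal Production of Axinos\\ at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the production rate of hard axinos in hot supersymmetric
QCD at next-to-leading order, which is relative order $g$ in the gauge
coupling. The correction comes entirely from the conversion of a hard
gluino in the soft fields of the plasma. It is gauge invariant and
independent of the axino momentum, and we give it in closed form. The
leading-order rate is reduced to a single integral. In the relic
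density, the leading-order factor $\ln(1.271/g)$ becomes
$\ln(1.271/g)+1.168\,g$. The tuned screening mass currently used to keep
the rate positive accounts for one third of the new term, and a
rescaling of that mass supplies the rest. At realistic couplings the
correction exceeds the leading term, so that higher orders remain
important.
\end{abstract}

\section{Introduction}

A supersymmetric model with a Peccei--Quinn (PQ) symmetry contains the
axino $\ax$, a neutral fermion whose couplings are inversely
proportional to the PQ scale $f_a/N$. A stable axino is a dark matter
candidate \cite{Covi}, and its production in the hot plasma links the
dark matter density to the reheating temperature $T_R$. Brandenburg and
Steffen \cite{BS} computed the production rate at leading order (LO) in
the strong coupling $g$ with hard thermal loop (HTL) resummation
\cite{HTL}. They found a relic density proportional to
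$g^6\ln(1.108/g)$. The quartic axino--gluino--squark--antisquark vertex
pointed out by Strumia \cite{Strumia} changes the constant to $1.271$
\cite{GS,BGJ}. Reference~\cite{Strumia} also resummed a class of
higher-order terms, but Bouzoud, Ghiglieri, and Jackson \cite{BGJ} have
found that this gauge-dependent procedure gives a divergent rate. Their
own calculation, the most recent one, compares three schemes that agree
at LO and differ by factors of $1.5$ to $3$ in practice. The first term
that these schemes leave undetermined is of relative order $g$.

In this paper we compute that term. For axions in QCD, Bouzoud and
Ghiglieri \cite{BG} observed that the soft part of the LO rate is
proportional to the momentum broadening coefficient $\hat q$. They
inserted Caron-Huot's next-to-leading order (NLO) result for $\hat q$
\cite{CH} as an ansatz for the correction; see also Ref.~\cite{BGLS}. We
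build on this idea. We derive the corresponding relation for the axino
and show that no other term contributes at this order, using the
analysis of momentum regions developed for photons and jets
\cite{photon,GMT}. We also include soft squarks, adapting the scalar
loop that Ghiglieri and Kim \cite{GK} computed in $\mathcal N=4$
Yang--Mills theory. The temperature $T$ is taken far above the
superpartner masses and below the masses of the PQ quarks, so that the
axino coupling is local \cite{BCI}.

\section{Axino Production in Supersymmetric QCD at Next-to-Leading Order}

In two-component notation, and up to phase conventions, the interaction
is \cite{BS,Strumia}
\begin{equation}
 \mathcal L=\kappa\,\ax^{T}\epsilon
 \left[\boldsymbol\sigma\cdot(\mathbf B^a+i\mathbf E^a)+iD^a\right]\gl^a
 +\text{h.c.},\qquad
 \kappa=\frac{g^2}{16\pi^2(f_a/N)} .
 \label{L}
\end{equation}
Here $\epsilon=i\sigma_2$, $\mathbf E^a$ and $\mathbf B^a$ are the color
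fields, $\gl^a$ is the gluino, and $D^a=-g\sum\sq^\dagger T^a\sq$. We
write $d_A=N_c^2-1$ and $n_f=\sum_iT_i$, where $T_i$ is the Dynkin index
of the $i$th chiral multiplet. The MSSM has $N_c=3$ and twelve
multiplets with $T_i=1/2$, so that $n_f=6$. The Debye mass, the common
asymptotic mass of gluons and gluinos, and the squark masses are
\cite{masses}
\begin{equation}
 m_D^2=\tfrac12(N_c+n_f)g^2T^2,\qquad m_\infty^2=\tfrac12m_D^2,\qquad
 m_i^2=\tfrac12C_Fg^2T^2 ,
 \label{masses}
\end{equation}
with $C_F=4/3$. The rate $\Gamma(p)$ is defined so that the
spin-averaged axino distribution obeys $\dot f=\Gamma(p)[n_F(p)-f]$,
where $n_{B,F}(p)=1/(e^{p/T}\mp1)$. We consider $p\gtrsim T$ and measure
the rate in units of
\begin{equation}
 \Gamma_0=\frac{\kappa^2d_A\,T\,m_D^2}{2\pi}.
\end{equation}
All estimates of orders in $g$ are understood up to logarithms.

The $2\to2$ processes are collected in Table~\ref{Tab}. Besides the
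axino, each involves a fermion and a \emph{pair} of particles of equal
statistics. We call $Q=(\omega,\mathbf q)$ the four-momentum supplied by
the pair. The singularity at $t=Q^2\to0$ is isolated with a cutoff
$\Lambda$ on $q_\perp=\sqrt{-t}$, where $gT\ll\Lambda\ll T$. The total
rate does not depend on $\Lambda$. Powers of $\Lambda$ in one region
therefore cancel against terms in the expansion of the other. We keep
the linear term as a check and drop the other powers.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Squared matrix elements \cite{BS,Strumia,BGJ}, summed over
spins, colors, and species, with symmetry factors and the quartic vertex
included. The letters are the process labels of Ref.~\cite{BS}.}
\label{Tab}
\medskip
\begin{tabular}{llll}
\hline
pair & $Q^2$ & processes & $\sum|\mathcal M|^2/(8\kappa^2g^2d_A)$\\
\hline
bosons, one incoming & $t$ & B, D, E, H &
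 $(N_c+n_f)\,2su/t-(N_c+3n_f)\,t$\\
fermions, one incoming & $t$ & F, G & $(N_c+n_f)\,2su/t$\\
bosons, both incoming & $s$ & A, C, J &
 $-(N_c+n_f)\,tu/s+\frac12(N_c+3n_f)\,s$\\
fermions, both incoming & $s$ & F, I & $(N_c+n_f)\,tu/s$\\
\hline
\end{tabular}
\end{table}

\paragraph{Soft contribution.}
Bosonic modes with momenta of order $gT$ have occupation numbers of
order $1/g$ and act as classical fields. Consider a hard gluino that
moves along the $z$ axis through these fields and turns into an axino.
Both spinors equal $\sqrt{2p}\,\chi$ with $\chi=(0,1)^T$, and
\begin{equation}
 \chi^T\epsilon\,\boldsymbol\sigma\chi=-(1,-i,0),\qquad
 \chi^T\epsilon\,\chi=0 .
 \label{spinors}
\end{equation}
Up to a phase, (\ref{L}) therefore gives the mixing energy
$\kappa(\cE^a_x-i\cE^a_y)$, where
$\boldsymbol{\cE}=(\mathbf E+\hat{\mathbf z}\times\mathbf B)_\perp$. The
transition reverses the helicity. Before the conversion, the color of
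the gluino precesses with the adjoint Wilson line $U$ along the light
ray $z=t$. Second-order perturbation theory in $\kappa$ then yields
\begin{equation}
 \Gamma_{\rm soft}=\kappa^2\int_{-\infty}^{\infty}\!dt\,
 \big\langle\cE^a_j(t)\,U^{ab}(t,0)\,\cE^b_j(0)\big\rangle
 =\frac{\kappa^2d_A}{g^2N_c}\,\hat q(\Lambda).
 \label{fact}
\end{equation}
The part antisymmetric in $x$ and $y$ has canceled in the helicity
average. Since $g\boldsymbol{\cE}$ is the transverse Lorentz force, the
last equality is the operator definition of $\hat q$ for an adjoint
charge \cite{GMT}.

We now show that (\ref{fact}) has no correction of relative order $g$.
Soft gluon and squark fields have amplitudes $A\sim\sq\sim g^{1/2}T$ and
gradients $\partial\sim gT$, so that $\cE\sim g^{3/2}T^2$. Each cubic
soft vertex and each attachment to $U$ costs
$gA/\partial\sim g^{1/2}$. Half-integer powers of $g$ come with an odd
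number of soft fields and average to zero. We thus need only the
corrections to the amplitude of relative order $g^{1/2}$ and $g$. There
are three kinds.

(i) \emph{Couplings to soft squarks.} The $D$ term in (\ref{L}) is
nominally of relative order $g^{1/2}$. So is the Yukawa vertex that
turns the hard gluino into a hard quark. Both contract two nearly
parallel spinors with $\epsilon$. By (\ref{spinors}) this costs a factor
of the opening angle, $q_\perp/p\sim g$, and both are reduced to order
$g^{3/2}$. The emission of a soft squark by a hard gluon is suppressed
by the same factor, because the gluon polarization is transverse. A
direct axino--quark--squark vertex requires a hard loop and is then at
most $\kappa g^2T\sq\sim g\kappa\cE$. It acts on a different hard
particle, so only its square enters.

(ii) \emph{Recoil, thermal mass, and quantum statistics.} These
corrections start at relative order $g$, so they are needed only in the
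graph with one HTL gluon propagator. Its cut is the integral over $Q$ of
the gluon spectral function $\rho_{\mu\nu}(Q)$, a spinor trace
polynomial in $Q$, and the two factors
\begin{align}
 W(\omega)\equiv n_B(\omega)+n_F(\omega-p)
 &=\frac T\omega+\frac12-n_F(p)+\dots,\label{W}\\
 2p\,\delta\big((P-Q)^2-m_\infty^2\big)
 &=\delta(\omega-q_z)-\frac{Q^2-m_\infty^2}{2p}\,\delta'(\omega-q_z)+\dots
\end{align}
Since $\rho_{\mu\nu}(-Q)=-\rho_{\mu\nu}(Q)$, the leading integrand is
even under $Q\to-Q$. In the trace and in both factors, the first
correction has the opposite parity to the leading term. It integrates to
zero.

(iii) \emph{The HTL correction to the vertex.} The soft gauge field
changes the color distribution of each hard species $X$ by
$\delta n\sim gA/T$, without changing its helicity. Forward scattering
$\gl X\to\ax X$ could then add a term
$\kappa gT^2\delta n\sim g\kappa\cE$ to the mixing energy. The graph
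with soft gluon exchange is already part of $\cE$. The other graphs are
regular at $Q=0$. Their sum is also gauge invariant there, because the
Ward identity relates its gauge variation to the vertex (\ref{L}) with
gluon momentum $Q$, which vanishes. This sum is thus a covariant forward
amplitude, and it conserves angular momentum about the collision axis.
With the helicity of $X$ unchanged, it cannot reverse the fermion
helicity, and it does not interfere with the leading amplitude.

It remains to evaluate $\hat q$ to one soft loop. Expanding a narrow
lightlike Wilson loop to second order in its width identifies $\hat q$
with the second moment of the transverse collision kernel,
$\hat q=\int^\Lambda d^2q_\perp\,q_\perp^2\,\mathcal C(q_\perp)/(2\pi)^2$.
The soft part of $\mathcal C$ can be computed in the static
three-dimensional theory \cite{CH}. One-gluon exchange gives
\cite{AGZ,CH}
\begin{equation}
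 \mathcal C(q_\perp)=g^2N_cT\left[\frac1{q_\perp^2+\Pi_{zz}}
 -\frac1{q_\perp^2+m_D^2+\Pi_{00}}\right],
 \label{kernel}
\end{equation}
where $\Pi_{zz}$ and $\Pi_{00}$ are the self-energies from soft loops.
Without them, $\Gamma_{\rm soft}=\Gamma_0\ln(\Lambda/m_D)$. The sum of
all purely gluonic one-loop graphs, including those with several
attachments to the Wilson line, is given in Eq.~(20) of Ref.~\cite{CH}.
Its second moment, evaluated there, is
\begin{equation}
 \delta\hat q_{g}=\frac{g^4N_c^2T^2}{2\pi}
 \left[-\frac\Lambda{16}+\frac{3\pi^2+10-4\ln2}{16\pi}\,m_D\right].
 \label{qg}
\end{equation}

By (i), squarks enter only through the self-energies. With
$\int_l=\int d^3l/(2\pi)^3$ in dimensional regularization, the $i$th
multiplet contributes
\begin{align}
 \Pi_{00}&=2g^2TT_i\int_l\frac1{l^2+m_i^2}=-\frac{g^2TT_i\,m_i}{2\pi},\\
 \Pi_{zz}&=g^2TT_i\int_l\left[\frac2{l^2+m_i^2}
 -\frac{4l_z^2}{(l^2+m_i^2)((\mathbf l+\mathbf q_\perp)^2+m_i^2)}\right]
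 =\frac{g^2TT_i\,m_i}{4\pi}\left[\frac{1+r^2}{r}\arctan r-1\right],
\end{align}
where $r=q_\perp/2m_i$. We expand (\ref{kernel}) to first order and use,
for large upper limits,
\begin{equation}
 \int_0^R\frac{dr}r\left[\frac{1+r^2}r\arctan r-1\right]
 \to\frac{\pi R}2-2\ln R,\qquad
 \int_0^\Lambda\frac{dq_\perp\,q_\perp^3}{(q_\perp^2+m_D^2)^2}
 \to\ln\frac\Lambda{m_D}-\frac12 .
 \label{ints}
\end{equation}
The logarithms of $\Lambda$ cancel, leaving
\begin{equation}
 \delta\hat q_{\sq}=\frac{g^4N_cT^2}{2\pi}\sum_iT_i
 \left[-\frac\Lambda{16}
 +\frac{m_i}{4\pi}\left(1+\ln\frac{m_D^2}{4m_i^2}\right)\right].
 \label{qs}
\end{equation}
For $\sum_iT_i=3N_c$ and $m_i^2=m_D^2/2$, the sum of (\ref{qg}) and
(\ref{qs}) reproduces the $\mathcal N=4$ result, Eq.~(4.2) of
Ref.~\cite{GK}. Altogether,
\begin{gather}
 \Gamma_{\rm soft}=\Gamma_0\left[\ln\frac\Lambda{m_D}
 -\frac\Lambda{8T}+\eta\right],\label{soft}\\
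 \eta=\frac{g^2T}{16\pi m_D}\left[N_c\,(3\pi^2+10-4\ln2)
 +4\sum_iT_i\frac{m_i}{m_D}\left(1+\ln\frac{m_D^2}{4m_i^2}\right)\right].
 \label{eta}
\end{gather}

\paragraph{Hard contribution.}
Let $w=|\omega|$ and $k=p-\omega$. The unpaired fermion has energy
$|k|$. For $k>0$ it is incoming, $Q^2=t$, and the pair has energies $y$
and $y+w$. For $k<0$ it is outgoing, $Q^2=s$, and the pair has energies
$y$ and $w-y$. The standard parametrization of the phase space
\cite{BG} gives
\begin{equation}
 \Gamma_{\rm hard}=\frac{\kappa^2g^2d_A}{32\pi^3p^2}
 \sum_{\rm pairs}\int d\omega\,|W(\omega)|\int dy\,S(y)
 \int dq\,\langle M\rangle .
 \label{hard0}
\end{equation}
Here $M$ is the entry in Table~\ref{Tab}, and the brackets denote the
azimuthal average about $\mathbf q$. The statistical factor of the pair
is $S=n(y)-n(y+w)$ in the $t$ channel and $S=1\pm n(y)\pm n(w-y)$ in the
$s$ channel, with the upper sign for bosons.

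In the $t$ channel, set $a=p+k$ and $b=2y+w$. Then $w<q<\min(a,b)$ and
\begin{equation}
 \langle(s-u)^2\rangle=\frac{t^2}{q^4}\,J,\qquad
 J=a^2b^2+\tfrac12(a^2-q^2)(b^2-q^2).
 \label{azimuth}
\end{equation}
In the $s$ channel the same formula holds with $s\leftrightarrow t$,
$b=2y-w$, and $\max(|a|,|b|)<q<w$. Let $c$ be the one of $|a|,|b|$ that
bounds $q$, and let $d$ be the other. Both channels are covered by
\begin{equation}
 \int_w^c\!dq\,\frac{q^2-w^2}{q^4}\,J
 =(c-w)^2\left[\frac{d^2}w-\frac{c-w}3\right],\qquad
 \int_w^c\!dq\,(q^2-w^2)=\frac{(c-w)^2(c+2w)}3 .
\end{equation}
We have $c=w\pm2E_0$, where $E_0$ is the smallest of the four energies
and the upper sign refers to the $t$ channel. With
$4su=t^2-(s-u)^2$ and its crossed version, we find
\begin{equation}
 K_1\equiv\int dq\,\Big\langle\frac{2stu}{Q^4}\Big\rangle
 =8E_0^2\left(\frac{E_1E_2}w-\frac{E_0}3\right),\qquad
 K_0\equiv\int dq\,|Q^2|=4E_0^2\left(w\pm\frac{2E_0}3\right).
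 \label{K}
\end{equation}
If $E_0$ belongs to the pair, $E_1$ and $E_2$ are $p$ and $|k|$.
Otherwise they are the energies of the pair.

These kernels are piecewise cubic in $y$. Writing $(v)_+=v\,\theta(v)$
and $y_0=\min(p,k)$, we have
\begin{align}
 k>0:\quad&\frac{K_1}8=\frac{pk}wy^2-\frac{y^3-(y-y_0)_+^3}3,
 &\frac{\partial_yK_0}8&=y(y+w)\,\theta(y_0-y),\nonumber\\
 k<0:\quad&\frac{K_1}8=\frac{p|k|}wy^2
 -\frac{y^3-(y-p)_+^3-(y-|k|)_+^3}3,
 &\frac{\partial_yK_0}8&=y(w-y)\,[\theta(p-y)-\theta(y-|k|)].\nonumber
\end{align}
According to Table~\ref{Tab}, $K_1$ is integrated against $n_B+n_F$ and
$K_0$ against $n_B$. The constant term of $S$ cancels between bosons and
fermions for $K_1$, and for $K_0$ it gives
$\frac12\int_0^wdy\,K_0=2p^2k^2$. In units with $T=1$, all other
integrals follow from
\begin{equation}
 \int_v^\infty\!dy\,\frac{(y-v)^{j-1}}{(j-1)!}
 \begin{Bmatrix}n_B\\ n_B+n_F\end{Bmatrix}
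 =\begin{Bmatrix}\Li_j(e^{-v})\\ \Li_j(e^{-v})-\Li_j(-e^{-v})\end{Bmatrix}
 \equiv\begin{Bmatrix}L_j(v)\\ X_j(v)\end{Bmatrix}.
\end{equation}
In each of the ranges $\omega<0$, $0<\omega<p$, and $\omega>p$, the
integrals over $q$ and $y$ in (\ref{hard0}) add up to
$8\sgn(\omega)[(N_c+n_f)\Phi+(N_c+3n_f)Z]$, with
\begin{align}
 \Phi&=\frac{2pk}\omega\,[X_3(0)-X_3(w)]+2\Delta[X_4],\\
 Z&=\omega\,[L_3(0)-L_3(w)]+pk\,[L_2(p)-\sgn(k)L_2(|k|)]\nonumber\\
 &\quad+(p+k)[L_3(p)-L_3(|k|)]-2\Delta[L_4]+\tfrac14\theta(-k)\,p^2k^2 .
\end{align}
We have abbreviated $\Delta[F]=\bar F(p)-\bar F(k)-\bar F(\omega)$, where
$\bar F(v)=\sgn(v)[F(0)-F(|v|)]$.

To impose the cutoff we need the integrand at $q\ll T,p$. With
$x=\omega/q$, Eq.~(\ref{azimuth}) gives
$\langle2su/t\rangle\to p^2(1-x^2)(3b^2-q^2)/q^2$. Pairs with $y\sim T$
contribute $6\pi^2T^3$ to $\sum\int dy\,|W|S\,(3b^2-q^2)$. For bosons
with $y\ll T$ one has $|W|S=4T^2/(b^2-\omega^2)$, and the lower limit
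$b=q$ adds $2T^2q\,h(x)$. Hence
\begin{equation}
 \frac{d\Gamma_{\rm hard}}{\Gamma_0}=\frac34(1-x^2)
 \left[1+\frac{q\,h(x)}{3\pi^2T}+\dots\right]dx\,\frac{dq}q,\qquad
 h(x)=(3x^2-1)\frac{\artanh x}x-3,
 \label{overlap}
\end{equation}
where the omitted terms are odd in $x$ or of higher order in $q$. With
the weight $\frac34(1-x^2)$, the average of $\ln|x|$ is $-4/3$ and that
of $\ln\sqrt{1-x^2}$ is $\ln2-5/6$. In the leading term, the following
three cuts are therefore equivalent:
\begin{equation}
 q_\perp>\Lambda,\qquad q>\tfrac12e^{5/6}\Lambda,\qquad
 |\omega|>\tfrac12e^{-1/2}\Lambda .
 \label{cuts}
\end{equation}
(The second explains the numerical constant in the soft rate of
Ref.~\cite{BS} as $\ln\frac43-\frac53=-1.379$.) For the term linear in
$q$, integration by parts gives
\begin{equation}
 \int_{-1}^1dx\,\sqrt{1-x^2}\,h=-\frac{\pi^2}2,\qquad
 \int_{-1}^1dx\,(1-x^2)\,h=-2-\frac{\pi^2}4 .
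 \label{hints}
\end{equation}
By the first integral, removing the region $q<\Lambda/\sqrt{1-x^2}$ adds
$\Gamma_0\Lambda/8T$. We obtain
\begin{equation}
 \Gamma_{\rm hard}=\Gamma_0\left[\mathcal H(p/T)+\ln\frac T\Lambda
 +\frac\Lambda{8T}\right],
 \label{hard}
\end{equation}
where, again with $T=1$,
\begin{equation}
 \mathcal H(p)=\lim_{w_0\to0}\left\{\ln(2\sqrt e\,w_0)
 +\frac1{\pi^2p^2}\int_{|\omega|>w_0}\!d\omega\,W(\omega)
 \left[\Phi+\frac{N_c+3n_f}{N_c+n_f}\,Z\right]\right\}.
 \label{H}
\end{equation}
The limit exists because $\Phi\to\sgn(\omega)\pi^2p^2/2$ and $Z\to0$ as
$\omega\to0$. This single integral replaces the double integrals of
Refs.~\cite{BS,BGJ}.

\paragraph{Other regions.}
An odd power of $g$ can arise only from a region that is sensitive to
the scale $gT$ or below. Apart from gluino conversion, there are five
such regions. Each is at most of relative order $g^2$.

(a) \emph{Soft dressing of a wide-angle collision.} Real and virtual
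soft gluons attached to the hard legs each give corrections of order
$g$. In the eikonal approximation, however, the soft field only
multiplies every leg by a unitary color matrix, which drops out of the
sum over colors. Non-eikonal terms, including the couplings of soft
squarks, cost a further factor $gT/T$. Thermal masses enter through
$m_D^2/T^2$.

(b) \emph{One soft leg in a $2\to2$ process.} For $w\sim T$, the kernels
(\ref{K}) vanish as $E_0^2$. Even with the Bose factor $T/E_0$, the
range $E_0\lesssim gT$ contributes only
$\int dE_0\,E_0/T^2\sim g^2$. Screening changes the coefficient of this
contribution but not its order.

(c) \emph{A collinear gluon and gluino.} Let their momenta be $Q$ and
$K$, with energies $\omega$ and $k=p-\omega$ of either sign and
components $\pm\boldsymbol\ell$ transverse to the axino. The squared
vertex and the energy mismatch are
\begin{equation}
 |V|^2\sim\kappa^2|(P\cdot Q)(K\cdot Q)|
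 =\frac{\kappa^2p^3\ell^4}{4\omega^2|k|},\qquad
 \delta E=\frac{p\,(\ell^2+m_\infty^2)}{2\omega k}.
\end{equation}
Thermal corrections to $V$ are of order $\kappa g^2T^2$ and do not alter
this estimate for $\ell\gtrsim gT$. Since $\delta E$ never vanishes,
$1\leftrightarrow2$ processes need an additional soft scattering. The
gluon and gluino form a color singlet of size $1/\ell$, which scatters
at a rate of order $\hat q/\ell^2$. Thus
\begin{equation}
 d\Gamma\sim\frac{|W|\,d\omega}{p\,|\omega k|}\,d^2\ell\,
 \frac{|V|^2}{\delta E^2}\,\frac{\hat q}{\ell^2}
 \sim\kappa^2\hat q\;W(\omega)\,\frac{d\omega}\omega\,
 \frac{d\ell^2}{\ell^2}.
 \label{coll}
\end{equation}
For $|\omega|\sim T$ this is of order $g^2\Gamma_0$. The estimate covers
both the collinear range $\ell^2\sim g^2T^2$ and the semi-collinear
range $\ell^2\sim gT^2$. For photons these ranges contribute at LO and
NLO \cite{photon}, but the dimension-5 vertex has one more power of
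$\ell$. Multiple scattering matters when $\hat q/\ell^2\sim\delta E$ and
changes only the coefficient. Equation~(\ref{coll}) is regular at $k=0$.
It grows as $T\,d\omega/\omega^2$ at small $\omega$ and reaches relative
order $g$ only at $|\omega|\sim gT$, where it is already part of
(\ref{qg}); compare Ref.~\cite{GW}. A state with three collinear partons
is smaller still, since its squared matrix element and its phase space
each carry a factor $\ell^2/T^2$.

(d) \emph{A soft gluino and a hard gluon.} The gluon is then nearly
parallel to the axino, and $|V|^2$ contains the small factor
$P\cdot Q\sim g^2T^2$. There is no Bose enhancement. The measure
$(gT)^4$, the mass-shell constraint $1/(gT^2)$, and the gluino spectral
function $1/(gT)$ give $\Gamma\sim\kappa^2g^4T^3\sim g^2\Gamma_0$.

(e) \emph{Magnetic fields with $q_\perp\sim g^2T$.} These are
nonperturbative, but the factor $q_\perp^2$ in $\hat q$ limits their
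share to $(g^2T/m_D)^2\sim g^2$ \cite{CH,GK}.

\paragraph{Total rate.}
In the sum of (\ref{soft}) and (\ref{hard}), both the logarithm of
$\Lambda$ and the linear term cancel. The second cancellation tests
(\ref{fact}) at one soft loop, since one coefficient comes from the
three-dimensional theory and the other from the axino matrix elements.
An analogous cancellation is known for $\hat q$ and for axions
\cite{CH,BG}. The NLO rate is
\begin{equation}
 \boxed{\;\Gamma(p)=\frac{g^4(N_c^2-1)\,T\,m_D^2}{512\,\pi^5(f_a/N)^2}
 \left[\mathcal H(p/T)+\ln\frac T{m_D}+\eta+\cO(g^2)\right]\;}
 \label{total}
\end{equation}
with $\eta$ from (\ref{eta}) and $\mathcal H$ from (\ref{H}). For
$N_c=3$, $n_f=6$, and the masses (\ref{masses}),
\begin{equation}
 \eta=\left[\frac{\sqrt2\,(3\pi^2+10-4\ln2)}{16\pi}
 +\frac{\sqrt6}{9\pi}\left(1+\ln\frac{27}{16}\right)\right]g
 =(1.036+0.132)\,g=1.168\,g .
 \label{etanum}
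\end{equation}
The two terms are due to soft gluons and soft squarks. Yukawa and
electroweak couplings, which we have neglected, would enter (\ref{eta})
through the masses $m_i$.

The tuned scheme of Refs.~\cite{BG,BGJ} keeps the rate positive at all
$p$. It uses no cutoff and instead multiplies the term $(s-u)^2/t$ in
the matrix elements by $q^4/(q^2+\mu^2)^2$, with
$\mu=\mu_0\equiv e^{1/3}m_D/2$. We apply this factor to
(\ref{overlap}) for general $\mu$. Using (\ref{ints}), (\ref{cuts}),
(\ref{hints}), and
$\int_0^\infty dq\,[q^4/(q^2+\mu^2)^2-1]=-3\pi\mu/4$, we find
\begin{equation}
 \frac{\Gamma_{\rm tuned}}{\Gamma_0}=\mathcal H(p/T)+\ln\frac T{m_D}
 +\ln\frac{\mu_0}\mu+\frac{3(8+\pi^2)}{64\pi}\,\frac\mu T+\cO(g^2).
\end{equation}
For $\mu=\mu_0$ the term of order $g$ is $0.395\,g$, about one third of
(\ref{etanum}). The missing part does not depend on $p$, so it can be
absorbed in the mass. With
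\begin{equation}
 \mu=\frac{e^{1/3}\,m_D}{2\,(1+0.774\,g)}
 \label{mu}
\end{equation}
the tuned rate agrees with (\ref{total}) through NLO at every hard
momentum. It also stays positive, because lowering $\mu$ only increases
the integrand.

\section{Relic Density of Stable Axinos}

As long as axinos are far below their equilibrium density, their number
density obeys $\dot n_{\ax}+3Hn_{\ax}=C_{\ax}$, where $H$ is the Hubble
rate and
\begin{equation}
 C_{\ax}=2\int\frac{d^3p}{(2\pi)^3}\,n_F(p)\,\Gamma(p).
\end{equation}
Equation~(\ref{total}) does not apply to momenta $p\lesssim gT$. There a
loop of soft fields gives $\Gamma\sim\kappa^2Tm_D^2\sim\Gamma_0$. These
momenta fill a fraction $\cO(g^3)$ of the phase space, so they do not
affect $C_{\ax}$ at NLO. The thermal average of the LO terms in the
bracket of (\ref{total}) is known to be $\ln(1.271/g)$ in the MSSM
\cite{GS,BGJ}. The constant $\eta$ simply adds to it:
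\begin{equation}
 C_{\ax}=\frac{27\zeta(3)\,g^6T^6}{256\,\pi^7(f_a/N)^2}
 \left[\ln\frac{1.271}g+1.168\,g+\cO(g^2)\right].
 \label{C}
\end{equation}
The LO term turns negative at $g=1.271$. The sum of the two terms is
larger than $1.39$ for every $g$.

We assume a radiation-dominated Universe with conserved entropy that
contains no axinos at $T_R$. The final ratio of $n_{\ax}$ to the entropy
density $s$ is then $C_{\ax}/(sH)$ evaluated at $T_R$. The running of
$g$ during production and the interaction corrections to $s$ and $H$ are
of relative order $g^2$. With the cosmological normalization of
Ref.~\cite{BS} and $g=g(T_R)$,
\begin{equation}
 \Omega_{\ax}h^2=5.5\,g^6\left[\ln\frac{1.271}g+1.168\,g\right]
 \left(\frac{m_{\ax}}{0.1\,\GeV}\right)
 \left(\frac{10^{11}\,\GeV}{f_a/N}\right)^{2}
 \left(\frac{T_R}{10^4\,\GeV}\right).
 \label{Omega}
\end{equation}

For illustration we take
$g^{-2}(T)=g^{-2}(M_Z)+3\ln(T/M_Z)/(8\pi^2)$ with
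$\alpha_s(M_Z)=0.118$. At $T_R=10^6\,\GeV$, where $g=0.986$, the bracket
rises from $0.25$ at LO to $1.41$ at NLO. At $T_R=10^9\,\GeV$, where
$g=0.880$, it rises from $0.37$ to $1.40$. For $m_{\ax}=100$~keV and
$f_a/N=10^{11}\,\GeV$, the value $\Omega_{\ax}h^2=0.12$ is reached at
$T_R\approx1.3\times10^5\,\GeV$, compared with $9\times10^5\,\GeV$ at
LO.

These numbers show the sign and size of the first correction, and they
are not precision predictions. The NLO term exceeds the LO term for
$g\gtrsim0.62$, and $m_D\approx2T$ at the couplings above. The
prescription (\ref{mu}) differs from (\ref{C}) only beyond NLO, but the
difference need not be small at such couplings. Similar behavior is
known for $\hat q$ itself \cite{CH}.

\section{Conclusion}

We have extended the thermal axino production rate of
Refs.~\cite{BS,GS,BGJ} by one order in the gauge coupling. The whole
correction is the constant $\eta$ of (\ref{eta}). The other candidates
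at this order are removed by helicity selection rules, by parity in the
soft momentum, by color unitarity, and by the dimension of the axino
vertex. The goldstino couples to the gluino mass $M_3$ through the same
operator \cite{Strumia}. The replacement
$\ln(1.271/g)\to\ln(1.271/g)+1.168\,g$ therefore holds also for the part
of gravitino production proportional to $M_3^2$. Our analysis does not
cover gravitinos of helicity $\pm3/2$.

The correction raises the axino abundance and so lowers the largest
allowed reheating temperature. Taken at face value, it amounts to a
factor of $3.8$ to $5.5$ in the production rate for temperatures between
$10^9$ and $10^6\,\GeV$. This is more than the spread among the LO
schemes of Ref.~\cite{BGJ}, which should therefore not be read as a
bound on the theoretical error. An accurate abundance at $g\approx1$
will require the terms of relative order $g^2$ or a nonperturbative
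evaluation of the correlator (\ref{fact}).

\end{document}
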